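\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{st}{Theorem}[section]
\newtheorem{prop}[st]{Proposition}
\newtheorem{lem}[st]{Lemma}
\newtheorem{numb}[st]{}
\newenvironment{num}[1]{\begin{numb}\rm{\bf #1:}}{\end{numb}}
\newenvironment{pf}{\noindent\emph{proof:}}{\ $\Box$\medskip}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cw}{\mathrm{cw}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Char}{\mathrm{Char}}
\newcommand{\Kil}{\mathrm{Kil}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\title{Characteristic classes of Hopf algebra actions, and the universality of the non-commutative Weil complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
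\maketitle

\begin{abstract}
Crainic's non-commutative Weil complex assigns cyclic cohomology classes to invariant higher traces. We prove that, in characteristic zero, his Chern--Weil map is an isomorphism from $HC^{*-r}_\delta(\Ha)$ onto the space of all characteristic classes of $r$-dimensional invariant traces that commute with extension of scalars. The hypothesis $S_\delta^2=Id$ can be dropped, on replacing $\Ha$ by an explicit quotient. We also determine the characteristic classes over a fixed field. Over $\C$ there are more of them, and they are governed by the derivations of $\C$. The main tool is a Kan--Thurston theorem for algebras.

\medskip\noindent{\bf Keywords}: Hopf cyclic cohomology, Weil complex, higher traces, characteristic classes, Kan--Thurston theorem
\end{abstract}

\tableofcontents

\section*{INTRODUCTION}

Let $\Ha$ be a Hopf algebra with a character $\delta$. If $\Ha$ acts on an algebra $A$ carrying a $\delta$-invariant trace, Connes and Moscovici \cite{CM} obtain cyclic cocycles on $A$ from the classes of a cohomology $HC^*_\delta(\Ha)$. Crainic \cite{Cr} showed that this cohomology is defined whenever the twisted antipode satisfies $S_\delta^2=Id$, and extended the construction to Quillen's higher traces \cite{Q}. His main theorem computes the cohomology of the truncated non-commutative Weil complexes. It gives, for an invariant higher trace $\tau$ of dimension $r$, a Chern--Weil map
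\[ \cw_\tau: HC_\delta^{q-r}(\Ha)\longrightarrow HC^q(A). \]
The problem behind this construction \cite[2.4]{Cr} is to find the non-trivial cyclic classes produced by an action and an invariant trace. The map $\cw$ supplies candidates, and leaves two questions. Is each candidate non-trivial for some action? Are there any others?

Since then, Nikonov and Sharygin \cite{NS} have extended Crainic's theorem to module coalgebras and general coefficients. Khalkhali and Rangipour \cite{KR} have constructed related cup products, and Kaygun \cite{Kay} has proved that the various pairings agree. These works construct and compare characteristic maps. To our knowledge the two questions have remained open, even for ordinary traces. Wahl \cite{Wa} studies natural operations on Hochschild \emph{complexes}; here naturality is required only of cohomology classes.

The first aim of this paper is to answer both questions. Call a characteristic class any natural way of assigning to $\tau$ an element of $HC^q(A)$. We assume no formula for it, and no linearity in $\tau$. We prove that the classes commuting with extension of scalars are exactly the Chern--Weil classes, each obtained once (Theorem \ref{A}). This holds for every $\Ha$, $\delta$, $q$ and $r$.

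The second aim is to find out what happens over one fixed field $k$. The obvious guess, that Chern--Weil classes are still the only ones, is false over $\C$ even for $\Ha=\C$. Theorem \ref{B} gives the complete answer in terms of the K\"ahler differentials of $k$ over $\Q$.

The third aim is to construct classifying algebras (Theorem \ref{C}). A single higher trace detects all Chern--Weil classes. Over a number field, every pair $(A,\tau)$ embeds in one whose cyclic cohomology is the double dual of the Hopf cyclic cohomology.

The method is modelled on the theorem of Kan and Thurston \cite{KT,BDH}; a related realization theorem for stable $\infty$-categories is in \cite{RSW}. Its essential input is Goodwillie's computation \cite{Go} of the homology of the adjoint action of $GL$. Compatibility with extension of scalars is borrowed from Serre's definition of cohomological invariants \cite{GMS}. The theory here is purely algebraic and in characteristic zero. We claim nothing about topological algebras or about the particular algebras coming from foliations.

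The paper is arranged as follows. Section \ref{s1} contains two lemmas on cyclic modules and algebras. Section \ref{s2} recalls the Weil complex and states the theorems. In Section \ref{s3} we show that invariant higher traces are classified by maps into one cyclic module, whose homology is dual to the Weil cohomology. Section \ref{s4} proves the Kan--Thurston theorem. Section \ref{s5} deduces the main results and gives examples.

\section{Preliminaries on cyclic modules}\label{s1}

In this section we fix notation and prove two lemmas. One turns morphisms in the derived category into actual maps, and the other realizes mapping cones by algebras.

\begin{num}{Conventions}
The field $k$ has characteristic zero, and $V^\vee$ is the dual of a vector space $V$. Algebras need not have a unit, and homomorphisms need not preserve units. We write $A^+$ for $A$ with a unit adjoined, and $A_\Q$ for $A$ viewed as a $\Q$-algebra. Thus $HH_*(A)$ is taken over $k$, and $HH_*(A_\Q)$ over $\Q$.

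A \emph{semi-cyclic module} $Z$ has faces and cyclic operators, but no degeneracies. An example is $A^\sharp$, with $A^\sharp_m=A^{\otimes(m+1)}$. The mixed complex $C(Z)$ is the cone of $1-t:(Z,b')\to(Z,b)$. It defines $HH_*(Z)$ and $HC_*(Z)$, and the latter is also the homology of Connes' complex $Z/(1-t)$. We put $C(A)=C(A^\sharp)$, so that $HC^q(A)=HC_q(A)^\vee$. The derived category of mixed complexes is denoted by $\D(k)$.

We use the following standard facts \cite{Ka,Lo}. A map of non-negatively graded mixed complexes is bijective on $HH_*$ if and only if it is bijective on $HC_*$. In $\D(k)$, the complex $C(A)$ is a summand of $C(A^+)$. For cyclic modules there is a natural Eilenberg--Zilber isomorphism $C(X\otimes X')\cong C(X)\otimes C(X')$. For unital algebras, $C(A\times A')\cong C(A)\oplus C(A')$, and the trace $\tr:C(M_s(A))\to C(A)$ is inverse to each corner inclusion.
\end{num}

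\begin{lem}\label{strict}
Let $X$ be a cyclic module, $A\subset A'$ algebras, and $\phi:A^\sharp\to X$ a semi-cyclic map. If a morphism $u:C(A')\to C(X)$ of $\D(k)$ restricts to $C(\phi)$, then $\phi$ extends to a semi-cyclic map $\phi':A'^\sharp\to X$ with $C(\phi')=u$.
\end{lem}

\begin{pf}
The normalization $\bar X$ is quasi-isomorphic to $C(X)$. It carries $b$ and the operator $d$ induced by the extra degeneracy. By the theorem of Dwyer and Kan \cite{DK} (see also \cite{Ge}), maps of cyclic modules correspond bijectively to graded maps of their normalizations commuting with $b$ and $d$. Freely adjoining degeneracies to $A^\sharp$ gives $\ker((A^+)^\sharp\to k^\sharp)$, whose normalization is $C(A)$. So $\phi$ amounts to a $(b,d)$-map $f:C(A)\to\bar X$, which we must extend.

Put $\kappa=1-bd-db$. A normalized cyclic module $U$ has the natural harmonic decomposition $U=PU\oplus P^\perp U$ of Cuntz and Quillen \cite[\S3]{CQ}, stable under $b$ and $d$. On $PU_m$ one has $B=(m+1)d$. On $P^\perp U$ the operator $1-\kappa$ is invertible, so this part is acyclic. Moreover $\kappa^{m+1}=1$ on $dU_m$. We treat the two parts separately.

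We have $P^\perp U=bP^\perp U\oplus dP^\perp U$, and $b$ maps the second summand bijectively onto the first. Hence a $(b,d)$-map on $P^\perp U$ is the same as a graded map on $dP^\perp U$, with values in $dP^\perp\bar X$, commuting with $\kappa$. Such a map extends by Maschke's theorem.

On the $P$-parts, $(b,d)$-maps are the same as maps of mixed complexes. The complexes $C(A)$, $C(A')$ and their quotient are exact for $d$. Their $P$-parts are therefore free as graded modules over $k[B]/(B^2)$. Being bounded below, they are semi-free. So $u$ is represented by a map $g:PC(A')\to P\bar X$, and on $PC(A)$ we have $g-f=bs+sb$ for a homotopy $s$ anticommuting with $B$. Extend $s$ to such a homotopy on $PC(A')$, which is possible since the quotient is free. Then $g-bs-sb$ extends $f$ and represents $u$.
\end{pf}

The next construction is the cone of algebraic $K$-theory \cite{Wag}.

\begin{lem}\label{cone}
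Let $f:A_0\to A_1$ be a homomorphism between unital algebras. There is an injective homomorphism $i:A_1\to\Gamma$ such that $if$ is zero on $HH_*((A_0)_\Q)$, and every morphism $u:C(A_1)\to M$ of $\D(k)$ with $uf=0$ factors through $i$.
\end{lem}

\begin{pf}
Let $\mathcal C$ be the $\Q$-algebra of infinite matrices with finitely many non-zero entries in each row and column. Let $\mathcal M$ be its ideal of finite matrices. Write $\mathcal CA=\mathcal C\otimes_\Q A$, and similarly $\mathcal MA$. The Eilenberg swindle gives $HH_*(\mathcal C)=0$. Hence $C(\mathcal CA_0)$ is acyclic, both over $k$ and over $\Q$. Define
\[ \Gamma=\mathcal CA_1\times_{\mathcal CA_1/\mathcal MA_1}\mathcal CA_0/\mathcal MA_0, \]
and let $i$ be the corner inclusion of $A_1$ in $\mathcal MA_1\subset\Gamma$. The obvious map $j:\mathcal CA_0\to\Gamma$ sends the ideal $\mathcal MA_0$ to the ideal $\mathcal MA_1$, and is an isomorphism on the quotients. In particular $if$ factors through $\mathcal CA_0$, which proves the first claim.

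Both ideals have local units. By Wodzicki's excision theorem \cite{Wo}, an extension whose ideal has local units gives a distinguished triangle in $\D(k)$. Comparing the two triangles, and using Morita invariance, we see that $C(\Gamma)$ is a cone of $C(f)$. This proves the second claim.
\end{pf}

\section{Invariant higher traces and their characteristic classes}\label{s2}

In this section we recall Crainic's construction and state our results. Fix a Hopf algebra $\Ha$ over $k$ and a character $\delta$. We write $\Delta h=\sum h_0\otimes h_1$ and $S_\delta(h)=\sum\delta(h_0)S(h_1)$. An $\Ha$-algebra is an algebra and $\Ha$-module in which $h(ab)=\sum h_0(a)h_1(b)$.

\begin{num}{Higher traces}
For an $\Ha$-stable ideal $I$ of an $\Ha$-algebra $R$, put
\begin{align*}
\natural_{2n}(R,I)&=R/(I^{n+1}+[R,R]+{\rm coinv}),\\
\natural_{2n+1}(R,I)&=I^{n+1}/([I^n,I]+{\rm coinv}).
\end{align*}
Here $I^0=R$, and coinv is spanned by the $h(a)-\delta(h)a$, with $a$ in $R$ and in $I^{n+1}$ respectively. For graded algebras we use graded commutators. Throughout, $r$ is $2n$ or $2n+1$.

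An \emph{$r$-trace} on $A=R/I$ is a linear form $\tau$ on $\natural_r(R,I)$. A morphism of $r$-traces is an equivariant homomorphism $f:R\to R'$ with $f(I)\subset I'$ and $\tau'f=\tau$. A $0$-trace amounts to an invariant trace on $A$.
\end{num}

\begin{num}{The Weil complex}\label{weil}
The Weil algebra $W$ is the non-unital DG algebra freely generated by elements $h$ of degree $1$ and $\omega_h$ of degree $2$, linear in $h\in\Ha$. Its differential is determined by $\partial h=\omega_h-\sum h_0h_1$. The action is given on generators by left multiplication in $\Ha$. Let $I_W$ be the ideal generated by the $\omega_h$, and put
\[ \W^q_r=H^{q+1}(\natural_r(W,I_W)). \]
Let $\tau$ be an $r$-trace and $\rho:A\to R$ a linear splitting. The assignment $h\mapsto h\circ\rho$ extends to a DG map from $W$ to the algebra of $R$-valued cochains on the bar construction of $A$. Composing with $\tau$ and the norm operator $N$ gives the Chern--Weil map
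\[ \cw_\tau:\W^q_r\longrightarrow HC^q(A). \]
It is natural and independent of $\rho$; this will be proved again, for every $\delta$, in Section \ref{s3}. Crainic's theorem \cite[6.7, 7.1, 7.3]{Cr} states that
\begin{equation}\label{crainic}
\W^q_r\cong HC^{q-r}_\delta(\Ha)\qquad\text{if } S_\delta^2=Id.
\end{equation}
It is stated there over $\C$, but its proof uses only that the characteristic is zero (compare \cite{NS}).
\end{num}

The involutivity can be removed by passing to a quotient, in the spirit of Kaygun's cyclic homology of bialgebras \cite{Kay2}. Let $\bar\Ha$ be the quotient of $\Ha$ by the ideal generated by all $S_\delta^2(h)-h$.

\begin{prop}\label{quot}
$\bar\Ha$ is a Hopf algebra, $\delta$ descends to it, and $\W^q_r\cong HC_\delta^{q-r}(\bar\Ha)$.
\end{prop}

\begin{pf}
The formula $S_\delta^2(h)=\sum\delta(h_0)S^2(h_1)\delta(Sh_2)$ shows that $S_\delta^2$ is a Hopf algebra endomorphism preserving $\delta$. This gives the first two claims. By (\ref{crainic}) it remains to see that $\Ha$ and $\bar\Ha$ have the same complex $\natural_r(W,I_W)$.

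In this complex words can be rotated; for odd $r$, use $[R,I^{n+1}]\subset[I^n,I]$. Consider a word $aw$ with first letter $a$. The antipode identity gives $h(v)v'\equiv v\,S_\delta(h)(v')$ modulo coinvariants \cite[1.2]{Cr}. Hence
\[ h(a)w\equiv a\,S_\delta(h)(w)\equiv\pm S_\delta(h)(w)\,a\equiv\pm w\,S_\delta^2(h)(a)\equiv S_\delta^2(h)(a)\,w. \]
If $w$ is empty, both ends are congruent to $\delta(h)a$. The elements $h$ such that $h(a)w\equiv0$ for all $a,w$ form a right ideal, and also a left ideal by the first congruence. This ideal contains all $S^2_\delta(h)-h$. So every word with a letter from $\ker(\Ha\to\bar\Ha)$ vanishes.
\end{pf}

\begin{num}{Characteristic classes}
A \emph{characteristic class} of degree $q$ is a rule assigning to each $r$-trace $\tau$ on an algebra $A$ an element $c(\tau)\in HC^q(A)$, such that $f^*c(\tau')=c(\tau)$ for all morphisms $f:\tau\to\tau'$. Denote the space of these by $\Char^q_r(k)$. For an extension field $K$ of $k$, define $\Char^q_r(K)$ in the same way, using $K\otimes\Ha$.

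A \emph{stable class} is a family $c_K\in\Char^q_r(K)$, indexed by all extension fields, such that
\[ \langle c_{K'}(K'\otimes_K\tau),1\otimes x\rangle=\sigma\langle c_K(\tau),x\rangle \]
for every $k$-homomorphism $\sigma:K\to K'$, every $r$-trace $\tau$ over $K$, and every $x\in HC_q(A)$. Each $w\in\W^q_r$ defines a stable class $\cw(w):\tau\mapsto\cw_\tau(w)$.
\end{num}

Write $\Omega_k=\Omega^1_{k/\Q}$. This space is zero exactly when $k$ is algebraic over $\Q$. The following three theorems are proved in Section \ref{s5}.

\begin{st}\label{A}
For all $\Ha$, $\delta$, $q$ and $r$, the map $\cw$ is an isomorphism from $\W^q_r\cong HC_\delta^{q-r}(\bar\Ha)$ onto the space of stable classes of degree $q$ of $r$-traces.
\end{st}

\begin{st}\label{B}
The space $\Char^q_r(k)$ has a finite filtration $0=F_{-1}\subset F_0\subset F_1\subset\cdots$ with
\[ F_j/F_{j-1}\cong\Hom_k\big(\Sym^j\Omega_k,\;(\W_r^{q-2j})^{\vee\vee}\big). \]
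The Chern--Weil map is the canonical inclusion of $\W^q_r$ in $F_0=(\W^q_r)^{\vee\vee}$. In particular it is always injective. It is surjective if and only if $\W^q_r$ is finite dimensional and either $k$ is algebraic over $\Q$, or $\W_r^{q-2j}=0$ for all $j\geq1$.
\end{st}

\begin{st}\label{C}
(i) For every $r$ there is an $r$-trace $\tau$ such that $\cw_\tau$ is injective in all degrees.

(ii) Every $\Ha$-algebra with an invariant trace embeds, preserving the action and the trace, in a pair $(A,\tau)$ for which $\cw_\tau$ induces bijections $HC_q(A_\Q)\to(\W^q_0)^\vee$ for all $q$. If $k$ is algebraic over $\Q$, then $HC^q(A)\cong HC^q_\delta(\bar\Ha)^{\vee\vee}$.
\end{st}

\section{The universal higher trace}\label{s3}

In this section we absorb the Hopf algebra, the extension and the trace into a single cyclic module $X$. The integer $r$ is fixed.

\begin{num}{The universal extension}\label{univ}
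Let $E$ be an algebra, without action. Let $T_E$ be the non-unital tensor algebra on $\Ha\otimes E$, with generators written $h(e)$. It is an $\Ha$-algebra, with $g\cdot h(e)=(gh)(e)$. The elements
\[ h(ee')-\sum h_0(e)h_1(e') \]
generate a stable ideal $I_E$. The quotient $L(E)=T_E/I_E$ is the Sweedler product of \cite{AJ}, and $e\mapsto1(e)$ is a homomorphism $\eta:E\to L(E)$.

Let $I$ be a stable ideal of an $\Ha$-algebra $R$. A linear map $\rho:E\to R$ which is multiplicative modulo $I$ induces an equivariant homomorphism $\hat\rho:T_E\to R$, $h(e)\mapsto h(\rho e)$. It sends $I_E$ into $I$.
\end{num}

\begin{num}{The cyclic module $X$}
Let $E_m$ be the free non-unital algebra on $x_0,\dots,x_m$. Concatenating all the variables grades $T_{E_m}$ and $I_{E_m}$ by words. Hence $\natural_r(T_{E_m},I_{E_m})$ is graded by cyclic words. Let $Y^m$ be its component for the cyclic word $x_0x_1\cdots x_m$.

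The algebras $E_m^+$ form a cocyclic object. The cofaces replace a variable by a product of two consecutive ones, the codegeneracies replace a variable by $1$, and the cyclic operator rotates the variables. These substitutions act on the algebras $T_{E_m}^+$ if we put $h(1)=\epsilon(h)$. They are equivariant and preserve the ideals $I_{E_m}$. So $Y$ is a cocyclic module, and $X=Y^\vee$ is a cyclic module.

An element $y\in Y^m$ can be evaluated, multilinearly, on $e=(e_0,\dots,e_m)\in E^{m+1}$. This gives $y(e)\in\natural_r(T_E,I_E)$.
\end{num}

\begin{prop}\label{rep}
The formula $\langle\phi(e),y\rangle=\tau(y(e))$ gives a bijection between linear forms $\tau$ on $\natural_r(T_E,I_E)$ and semi-cyclic maps $\phi:E^\sharp\to X$.
\end{prop}

\begin{pf}
Clearly $\tau$ defines a semi-cyclic map. We construct the inverse.

Let $T^m$ be the component of $T_{E_m}$ for the word $x_0\cdots x_m$. The spaces $T^m$ form a \emph{simplicial} module, with faces $x_i\mapsto1$ and degeneracies $s_i:x_i\mapsto x_ix_{i+1}$, followed by renumbering. For a simplicial module $Z$, put
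\[ Z(E)=\bigoplus_m Z^m\otimes E^{\otimes(m+1)}\big/\big(s_iz\otimes e-z\otimes\mu_ie\big), \]
where $\mu_i$ multiplies $e_i$ and $e_{i+1}$. By the Dold--Kan theorem, $Z$ is freely generated under degeneracies by its normalization $\bar Z$. Hence $Z(E)=\bigoplus\bar Z^m\otimes E^{\otimes(m+1)}$, which is exact in $Z$. Now $T^\bullet$ is also freely generated under degeneracies by the words $h^0(x_0)\cdots h^m(x_m)$. So evaluation identifies $T^\bullet(E)$ with $T_E$. By exactness it identifies $Z(E)$ with $I_E^{n+1}$ when $Z^m=T^m\cap I_{E_m}^{n+1}$.

Given $\phi$, the formula $\tau(w(e))=\langle\phi(e),[w]\rangle$ therefore defines a linear form on $T_E$ if $r$ is even, and on $I_E^{n+1}$ if $r$ is odd. Here $w$ lies in $T^m$ or $Z^m$, and we have used that $\phi$ commutes with the faces $\mu_i$. The form $\tau$ kills coinvariants, and also $I_E^{n+1}$ when $r$ is even, because these are evaluations of elements with $[w]=0$. It kills the required commutators because $\phi$ commutes with rotations. Finally, $Y^m$ is spanned by rotations of the $[w]$, so the two constructions are inverse.
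\end{pf}

For an $r$-trace $\tau$ and a map $\rho:E\to R$ as in \ref{univ}, let $\phi_\rho:E^\sharp\to X$ correspond to $\tau\hat\rho$.

\begin{prop}\label{compare}
There are isomorphisms $\W^q_r\cong HC^q(Y)$, and hence $HC_q(X)\cong(\W_r^q)^\vee$. If $\rho$ is a splitting of an $r$-trace, then $(\phi_\rho)_*:HC_q(A)\to HC_q(X)$ is the transpose of $\cw_\tau$.
\end{prop}

\begin{pf}
Put $\tilde W=\bigoplus_mT^m$, with $T^m$ in degree $m+1$. It is a DG algebra under concatenation, with $\partial=\sum_{i=0}^m(-1)^is_i$. It is freely generated by the elements $e^l_h=h(x_0\cdots x_{l-1})$, $l\geq1$. We have $\partial e^l_h=e_h^{l+1}$ for odd $l$, and $\partial e^l_h=0$ for even $l$. The subspaces $T^m\cap I_{E_m}$ form a DG ideal $\tilde I$, generated by the elements
\[ f^l_h=e^l_h-\sum e^1_{h_0}\cdots e^1_{h_{l-1}},\qquad l\geq2. \]
Its powers correspond in the same way to the powers of $I_{E_m}$.

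The part of $T_{E_m}$ lying over the cyclic word $x_0\cdots x_m$ is the direct sum of the $m+1$ rotations of $T^m$. Dividing by the signed cyclic operator $t$ leaves one copy, and turns commutators into graded commutators. So $Y^m/(1-t)$ is the part of degree $m+1$ of $\natural_r(\tilde W,\tilde I)$, and $\partial$ is $b'$. The norm $N$ identifies this complex with Connes' complex of $Y$.

The assignment $h\mapsto-e^1_h$, $\omega_h\mapsto-f^2_h$ embeds $W$ in $\tilde W$, with $W\cap\tilde I=I_W$. For odd $l\geq3$ we have $\partial f_h^l-f_h^{l+1}\in W\cap\tilde I$. So $\tilde W$ is obtained from $W$ by freely adjoining the $f^l_h$ and $\partial f^l_h$ for odd $l\geq3$. The ideal $\tilde I$ is generated by $I_W$ and these new generators. Let $\theta$ be the odd derivation sending $\partial f^l_h$ to $f^l_h$ and killing the other generators. It is equivariant and preserves $\tilde I$, and $[\partial,\theta]$ multiplies a word by the number of its new generators. Thus $\natural_r(W,I_W)\to\natural_r(\tilde W,\tilde I)$ is a quasi-isomorphism.

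Under these maps a word $w\in W$ pairs with $\phi_\rho$ to give the cochain $a\mapsto\tau\hat\rho(w(Na))$. This is the Chern--Weil cochain of \ref{weil}, up to a sign depending only on the degree. We absorb that sign into the isomorphism.
\end{pf}

From now on a \emph{pair} is an algebra $E$ with a semi-cyclic map $\phi:E^\sharp\to X$. Morphisms of pairs are homomorphisms commuting with the maps to $X$. Let $\Char^q(X)$ be the space of natural rules $(E,\phi)\mapsto c(E,\phi)\in HC^q(E)$.

\begin{prop}\label{reduce}
For $c\in\Char^q(X)$, the class $c(A,\phi_\rho)$ attached to an $r$-trace does not depend on the splitting $\rho$. This defines an isomorphism $\Char^q(X)\cong\Char^q_r(k)$.
\end{prop}

\begin{pf}
Let $\rho_0,\rho_1:E\to R$ be linear lifts of the same homomorphism $E\to R/I$. We claim that $c(E,\phi_{\rho_0})=c(E,\phi_{\rho_1})$. Make $R^+$ an $\Ha$-algebra by $h(1)=\epsilon(h)$, and put $\tau(1)=0$ if $r$ is even. Then $\tr\otimes\tau$ is an $r$-trace for $(M_2(R^+),M_2(I))$. Extend $\rho_0$ and $\rho_1$ unitally. Define $\rho:M_2(E^+)\to M_2(R^+)$ by applying $\rho_1$ to the lower right entry and $\rho_0$ to the others. The two corner inclusions $E\to M_2(E^+)$ pull $\phi_\rho$ back to $\phi_{\rho_0}$ and $\phi_{\rho_1}$. They agree on cyclic cohomology, and the claim follows.

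The claim gives independence of the splitting. It also gives naturality: for a morphism $f$ of $r$-traces inducing $\bar f:A\to A'$, both $f\rho$ and $\rho'\bar f$ lift $\bar f$.

Conversely, let $c'\in\Char^q_r(k)$. By Proposition \ref{rep}, a pair $(E,\phi)$ defines an $r$-trace $\tau_\phi$ on $L(E)$, functorially. Put $c(E,\phi)=\eta^*c'(\tau_\phi)$. For a splitting $\rho$, the map $\hat\rho:T_A\to R$ is a morphism of $r$-traces, and the induced map $L(A)\to A$ is left inverse to $\eta$. So one composite of the two constructions is the identity. For the other, let $\rho$ be a splitting of $T_E\to L(E)$, and apply the claim to the lifts $\rho\eta$ and $e\mapsto1(e)$ of $\eta$.
\end{pf}

\section{A Kan--Thurston theorem for algebras}\label{s4}

In this section $X$ may be any cyclic $k$-module. Call a pair $(U,\phi)$ \emph{saturated} if $U$ is a directed union of unital subalgebras and the composite
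\[ HH_*(U_\Q)\longrightarrow HH_*(U)\longrightarrow HH_*(X) \]
is bijective. We shall prove:

\begin{st}\label{KT}
Every pair embeds in a saturated pair.
\end{st}

\begin{num}{Killing classes}
Let $A$ be a unital algebra and $u:C(A)\to M$ a morphism of $\D(k)$. Define $\Kil(u)\subset HH_*(A_\Q)$ as follows. A class $x$ belongs to it if there is a homomorphism $f:A\to A'$, with $A'$ unital, such that $fx=0$ and $u$ factors through $C(f)$. The point is to show that the only obstruction to killing $x$ is its image in $H_*(M)$.
\end{num}

\begin{lem}\label{formal}
(i) $\Kil(0)=HH_*(A_\Q)$, and $\Kil(u_1)\cap\Kil(u_2)\subset\Kil(u_1+u_2)$.

(ii) For a homomorphism $g:A_0\to A$ between unital algebras, $x\in\Kil(ug)$ if and only if $gx\in\Kil(u)$.

(iii) In the definition of $\Kil(u)$ one can take $f$ injective.
\end{lem}

\begin{pf}
For (i), use the zero algebra and the product of two algebras. The ``if'' part of (ii) is clear. For the converse, suppose that $f:A_0\to A'$ kills $x$ and that $ug=u'f$. Apply Lemma \ref{cone} to $(g,f):A_0\to A\times A'$ and the morphism $(u,-u')$. The injective map $A\to A\times A'\to\Gamma^+$ then kills $gx$, and $u$ factors through it. Taking $g=Id$ gives (iii).
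\end{pf}

\begin{num}{Test algebras}\label{test}
Here we work over $\Q$. For a group $G$ and a $\Q G$-module $V$, let $R(G,V)$ be the crossed product by $G$ of the unital tensor algebra on $V$. The formula
\[ v\otimes[g_1|\cdots|g_m]\longmapsto\big((g_1\cdots g_m)^{-1}v,\,g_1,\dots,g_m\big) \]
embeds the bar complex $C_*(G,V)$ in the Hochschild complex of $R(G,V)$. So each $\xi\in H_q(G,V)$ gives a class $x_\xi\in HH_q(R(G,V))$, naturally in $(G,V)$.

The mixed complex of $R(G,V)$ splits according to the \emph{weight}, that is, the number of letters from $V$, and the conjugacy class of the product of the group elements. Let $C'(G,V)$ be the summand of weight $1$ and trivial conjugacy class. In degree $m$, the corresponding semi-cyclic module is the direct sum of the $m+1$ rotations of $C_m(G,V)$. Its Connes complex is therefore $C_*(G,V)$. So the map to $C'(G,V)$ from the free mixed complex on $C_*(G,V)$ is bijective on $HC_*$, and is a quasi-isomorphism. We conclude that
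\begin{equation}\label{free}
\Hom_{\D(\Q)}(C'(G,V),M)=\prod_j\Hom\big(H_j(G,V),H_j(M)\big).
\end{equation}

These algebras suffice because of Goodwillie's theorem \cite{Go}. For a unital $\Q$-algebra $A$, it states that
\[ H_q(GL(A),M_\infty(A))\cong\bigoplus_{i+j=q}H_i(GL(A),\Q)\otimes HH_j(A), \]
where the action is by conjugation and the projection onto $HH_q(A)$ is the trace map. We need only that this trace map is onto. Explicitly, every $x\in HH_q(A)$ has the form $\tr(g\,x_\xi)$ for some $s$ and $\xi$, where $g:R(GL_s(A),M_s(A))\to M_s(A)$ is the tautological homomorphism.
\end{num}

\begin{lem}\label{group}
Let $\xi\in H_q(G,V)$, and let $\varphi_j:H_j(G,V)\to W_j$, $j\geq0$, be linear maps with $\varphi_q(\xi)=0$. There are a rationally acyclic group $G'\supset G$, a $\Q G'$-module $V'$ and a $G$-map $V\to V'$ such that $\xi$ dies in $H_q(G',V')$ and each $\varphi_j$ factors through $H_j(G',V')$.
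\end{lem}

\begin{pf}
Embed $G$ in an acyclic group $G_1$ \cite{BDH}. Let $G'$ be the product of $G_1$ with the direct sum of countably many infinite dihedral groups. Then $G'$ is rationally acyclic, and it has a normal subgroup $\Z^\infty=\bigcup\Z^p$.

Let $J=\mathrm{Map}(G',W)$ be a coinduced module, $W$ being a $\Q$-vector space. It is injective over every subgroup. By Poincar\'e duality, $H_i(\Z^p,J)=H^{p-i}(\Z^p,J)=0$ for $i<p$. So $H_*(\Z^\infty,J)=0$, and $H_*(G',J)=0$ by the Hochschild--Serre spectral sequence.

Regard $W_j$ as a trivial $G'$-module, and choose an exact sequence
\[ 0\to W_j\to J^0\to\cdots\to J^{j-1}\to V_j\to0 \]
with coinduced $J^i$ (for $j=0$, take $V_0=W_0$). The connecting maps give $H_i(G',V_j)\cong H_{i-j}(G',W_j)$. This is $W_j$ for $i=j$ and zero otherwise. The $J^i$ are injective over $G$, and
\[ \Hom(H_j(G,V),W_j)=\mathrm{Ext}^j_{\Q G}(V,W_j). \]
Hence there is a $G$-map $V\to V_j$ inducing $\varphi_j:H_j(G,V)\to H_j(G',V_j)=W_j$.

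Take $V'=\prod_jV_j$. Each $\varphi_j$ factors as required. Products of coinduced modules are coinduced, so dimension shifting gives $H_q(G',\prod_{j>q}V_j)=0$. Thus $H_q(G',V')=W_q$, and the image of $\xi$ is $\varphi_q(\xi)=0$.
\end{pf}

\begin{prop}\label{kill}
Let $A$ be unital and $u:C(A)\to M$ a morphism of $\D(k)$. Then $\Kil(u)$ is the kernel of $HH_*(A_\Q)\to H_*(M)$.
\end{prop}

\begin{pf}
One inclusion is clear. Let $x$ be a class of degree $q$ in the kernel.

We first reduce to $k=\Q$. That case, applied to $C(A_\Q)\to M$, gives a homomorphism $f:A_\Q\to A'$. Tensor it with $k$, and use the adjunction between $\D(\Q)$ and $\D(k)$. We obtain $1\otimes x\in\Kil(ug)$, where $g:k\otimes_\Q A\to A$ is the multiplication. Lemma \ref{formal}(ii) then gives $x\in\Kil(u)$.

So let $k=\Q$. Apply Lemma \ref{formal}(ii) to the corner inclusion $A\to M_s(A)$ and to the tautological homomorphism of \ref{test}. This reduces us to $A=R(G,V)$ and $x=x_\xi$. Write $u=u_1+u_2+u_3$, where
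\begin{itemize}
\item $u_1$ is supported in the weights different from $1$;
\item $u_2$ is supported in weight $1$ and the non-trivial conjugacy classes;
\item $u_3$ is supported on $C'(G,V)$.
\end{itemize}
By Lemma \ref{formal}(i), it suffices to show that $x\in\Kil(u_i)$ for each $i$.

\emph{The morphism $u_1$.} Let $\lambda_a$ be the automorphism of $A$ multiplying weight $w$ by $a^w$. Put
\[ \psi=\mathrm{diag}(\lambda_2,\lambda_{-1},\lambda_{-1}):A\to M_3(A). \]
On the part of $C(A)$ of weight $w$, the map $\tr\circ\psi$ is multiplication by $2^w+2(-1)^w$. This number vanishes exactly for $w=1$. Hence $\psi x=0$, and $u_1$ factors through $\psi$.

\emph{The morphism $u_3$.} By (\ref{free}) it corresponds to maps $\varphi_j:H_j(G,V)\to H_j(M)$, with $\varphi_q(\xi)=0$. Take $(G',V')$ from Lemma \ref{group}. The homomorphism $A\to R(G',V')$ kills $x$. It preserves weights and sends non-trivial conjugacy classes to non-trivial ones. By (\ref{free}), $u_3$ factors through it.

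\emph{The morphism $u_2$.} With the same $G'$, consider $A\otimes\Q G'=R(G\times G',V)$. Let $\Delta,\iota:A\to A\otimes\Q G'$ be induced by $g\mapsto(g,g)$ and $g\mapsto(g,1)$. Since $G'$ is rationally acyclic, the projection $G\times G'\to G$ is bijective on homology with coefficients in $V$. Therefore $\Delta x=\iota x$.

Let $\gamma$ be the trace on $\Q G'$ with $\gamma(1)=0$ and $\gamma(g)=1$ for $g\neq1$. It defines a semi-cyclic map
\[ \gamma_\sharp(a_0\otimes g_0,\dots,a_m\otimes g_m)=\gamma(g_0\cdots g_m)\,(a_0,\dots,a_m). \]
The morphism $v=u_2\gamma_\sharp$ satisfies $v\iota=0$ and $v\Delta=u_2$. Now $x\in\Kil(v\iota)$, so Lemma \ref{formal}(ii) gives $\Delta x=\iota x\in\Kil(v)$. Hence $x\in\Kil(v\Delta)=\Kil(u_2)$.
\end{pf}

\noindent\emph{proof of Theorem \ref{KT}:}
Take $G=\Z^\infty$, and let $V=HH_*(X)$ be a trivial $\Q G$-module. For each $j$ there is a surjection $H_j(G,V)\to HH_j(X)$. By (\ref{free}) and Lemma \ref{strict}, the algebra $E'=k\otimes_\Q R(G,V)$ becomes a pair such that $HH_*(E'_\Q)\to HH_*(X)$ is onto.

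Given a pair $E$, make $E\times E'$ a pair by adding the two maps to $X$. By Lemma \ref{strict}, a unit can be adjoined to any pair. So $E$ embeds in a unital pair $U_1$ with $HH_*((U_1)_\Q)\to HH_*(X)$ onto.

By Proposition \ref{kill} and Lemmas \ref{formal}(iii) and \ref{strict}, any one class in the kernel dies in a larger unital pair. Well-order the kernel and kill its classes in turn. At limit ordinals, take the union and adjoin a unit. This gives a unital pair $U_2\supset U_1$ in which the whole kernel has died. Repeat the construction. Since Hochschild homology commutes with directed unions, $\bigcup U_i$ is saturated.\ $\Box$

\section{Proofs of the main theorems, and examples}\label{s5}

Saturation controls homology over $\Q$, while characteristic classes are linear forms on homology over $k$. In this section we compare the two and conclude.

\begin{num}{Derived extension of scalars}
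Let $\K=(k_\Q)^\sharp$. This is a cyclic commutative ring, with $\K_m=k^{\otimes_\Q(m+1)}$, and multiplication maps it to the constant ring $k$. Both $(E_\Q)^\sharp$ and $X$ are $\K$-modules. For such a module $Z$, let $\LL Z$ be the bar construction with terms
\[ Z_m\otimes_\Q\K_m^{\otimes p}\otimes_\Q k,\qquad p\geq0. \]
It is a complex of semi-cyclic $k$-modules, with $k$ acting on the last factor. The module $(E_\Q)^\sharp_m$ is free over $\K_m$, so $\LL(E_\Q)^\sharp\to E^\sharp$ is a resolution in each degree $m$. A pair $(E,\phi)$ therefore has a natural $k$-linear map
\[ \chi:HC_q(E)\longrightarrow Q_q:=HC_q(\LL X). \]
\end{num}

\begin{prop}\label{main}
The map $\chi$ is bijective for saturated pairs, and $\lambda\mapsto\lambda\circ\chi$ is an isomorphism $Q_q^\vee\cong\Char^q(X)$.
\end{prop}

\begin{pf}
Let $U$ be saturated. For each $p$, consider
\[ (U_\Q)^\sharp\otimes\K^{\otimes p}\otimes k\longrightarrow X\otimes\K^{\otimes p}\otimes k. \]
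Both sides are directed unions of cyclic modules along semi-cyclic maps. So both are acyclic for $b'$. Their $b$-homology is computed by the Alexander--Whitney map, which involves only faces. By saturation our map is a quasi-isomorphism for each $p$. Hence $\chi$ is bijective.

Fix a saturated pair $U_0$. For $c\in\Char^q(X)$ there is a unique $\lambda$ with $c(U_0)=\lambda\chi$. Given any pair $E$, embed $E\times U_0$ in a saturated pair $U$. The inclusion $U_0\to U$ is bijective on $HC_q$, so $c(U)=\lambda\chi$. Restricting to $E$ gives $c(E)=\lambda\chi$.
\end{pf}

\begin{lem}\label{filt}
There is a filtration $Q_q=Q_q^0\supset Q_q^1\supset\cdots$ by $k$-subspaces, with $Q_q^j=0$ for $2j>q$ and
\[ Q_q^j/Q_q^{j+1}\cong HC_{q-2j}(X)\otimes_k\Sym^j\Omega_k. \]
It is natural in $(k,X)$. The composite of $\chi$ with $Q_q\to Q_q^0/Q_q^1$ is $\phi_*$.
\end{lem}

\begin{pf}
We have $\LL X=X\otimes_kJ$, where $J=\LL k$ is a complex of cyclic $k$-bimodules. The tensor product uses the left action, and the vector space structure of $Q_q$ comes from the right action. The homology of $J$ in the bar direction consists of the cyclic modules
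\[ \Theta^j_m=\mathrm{Tor}_j^{\K_m}(k,k), \]
on which the two actions agree.

Since $k$ is a directed union of smooth $\Q$-algebras, $\Theta^j=\Lambda^j_k\Theta^1$, and $\Theta^1_m$ is the kernel of the sum map $\Omega_k^{m+1}\to\Omega_k$. As a simplicial module, $\Theta^1$ is thus the module of reduced chains on the circle with coefficients in $\Omega_k$. Its homology is $\Omega_k$, in degree $1$. By Eilenberg--Zilber and the Koszul sign rule, the homology of $\Theta^j$ is $\Sym^j\Omega_k$, in degree $j$. So $C(\Theta^j[j])\cong\Sym^j\Omega_k[2j]$ in $\D(k)$.

Let $J^{\geq j}\subset J$ be the canonical truncations in the bar direction. The homology of $C(J^{\geq j})$ lies in even degrees $\geq2j$. Its negative cyclic homology therefore vanishes in odd degrees. That is, there are no non-zero morphisms from $k[2i]$ to $C(J^{\geq j})[1]$. So, for the left action, the triangles
\[ C(J^{\geq j+1})\to C(J^{\geq j})\to\Sym^j\Omega_k[2j] \]
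split in $\D(k)$. Tensoring with $C(X)$ and using Eilenberg--Zilber, we get short exact sequences
\[ 0\to HC_q(X\otimes_kJ^{\geq j+1})\to HC_q(X\otimes_kJ^{\geq j})\to HC_{q-2j}(X)\otimes_k\Sym^j\Omega_k\to0. \]
Their maps are induced by bimodule maps, so they are also linear for the right action, and natural. Put $Q_q^j=HC_q(X\otimes_kJ^{\geq j})$. The last assertion holds because the quotient for $j=0$ is induced by the augmentation $\LL X\to X$.
\end{pf}

We now return to the cyclic module $X$ of Section \ref{s3}.

\medskip
\noindent\emph{proof of Theorem \ref{B}:}
By Propositions \ref{reduce} and \ref{main}, $\Char^q_r(k)=Q_q^\vee$. Let $F_j$ be the annihilator of $Q_q^{j+1}$. Lemma \ref{filt} and Proposition \ref{compare} give the graded pieces, and identify the Chern--Weil map.\ $\Box$

\medskip
\noindent\emph{proof of Theorem \ref{A}:}
Injectivity follows from Theorem \ref{B}. Let $(c_K)$ be a stable class. Over $K$, our cyclic module is $X_K=\Hom_k(Y,K)$, and $c_K$ corresponds to a linear form $\lambda_K$ on the corresponding space $Q_q(K)$. Every element of $Q_q(K)$ is a value of $\chi$ for some $r$-trace, and $\chi$ commutes with extension of scalars. Hence
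\begin{equation}\label{stable}
\lambda_{K'}\circ\sigma_*=\sigma\circ\lambda_K\qquad\text{for all }\sigma:K\to K'.
\end{equation}

We first show, by descending induction on $j\geq1$, that every $\lambda_K$ vanishes on $Q^j_q(K)$. Suppose this holds for $j+1$, so that the $\lambda_K$ induce forms on the $j$-th graded pieces. Fix $K$, an element $z\in HC_{q-2j}(X_K)$, and $a_2,\dots,a_j\in K$. The formula
\[ D(a)=\lambda_{K(t)}(z\otimes da\,da_2\cdots da_j) \]
defines a derivation of the rational function field $K(t)$. By (\ref{stable}) it commutes with the automorphisms $t\mapsto t+a$, $a\in K$. So $g=D(t)$ satisfies
\[ g(t+a)=g(t)+D(a). \]
Taking $a=1$, we see that the rational function $g$ is periodic, hence constant. Therefore $D(a)=0$ for all $a\in K$. By (\ref{stable}) for $K\subset K(t)$, this says that $\lambda_K$ vanishes on $Q^j_q(K)$.

Thus $\lambda_K$ is a linear form on $HC_q(X_K)=\Hom_k(\W^q_r,K)$. Choose a basis $(w_i)$ of $\W^q_r$ and indeterminates $t_i$. Let $z_0:\W^q_r\to k(t_i)$ send $w_i$ to $t_i$. Then $p=\lambda(z_0)$ is a rational function of finitely many $t_i$. By (\ref{stable}), $\lambda(z)=p((z(w_i))_i)$ whenever the $z(w_i)$ are algebraically independent over $k$. Additivity of $\lambda$ gives $p(t+t')=p(t)+p(t')$ for a second set of indeterminates $t'$. Differentiating shows that $p=\sum a_it_i$ with $a_i\in k$. Put $w=\sum a_iw_i$.

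For arbitrary $z:\W^q_r\to K$, both $z_0$ and $z+z_0$ have algebraically independent coordinates in $K(t_i)$. Hence
\[ \lambda_K(z)=\lambda(z+z_0)-\lambda(z_0)=z(w). \]
So the given stable class is $\cw(w)$.\ $\Box$

\medskip
\noindent\emph{proof of Theorem \ref{C}:}
(i) Let $(U,\phi)$ be saturated, and consider the $r$-trace $\tau_\phi$ on $L(U)$. The transpose of $\eta^*\circ\cw_{\tau_\phi}$ is $\phi_*:HC_*(U)\to HC_*(X)$, which is onto.

(ii) Take $r=0$. An $\Ha$-algebra $A$ with an invariant trace $\tau$ is naturally a pair, with $\rho=Id$. Embed this pair in a saturated pair $(U,\phi)$. The two equivariant maps $L(A)\to A$ and $L(A)\to L(U)$ preserve the traces. Together they give
\[ f:A_0=L(A)^+\longrightarrow A_1=A^+\times L(U)^+. \]
The trace $\tau_1=(\tau,-\tau_\phi)$, extended by zero on the adjoined units, satisfies $\tau_1f=0$.

The algebra $\Gamma$ of Lemma \ref{cone} is now an $\Ha$-algebra. We have $\Gamma=j(\mathcal CA_0)+\mathcal MA_1$, and the two summands meet in $j(\mathcal MA_0)$. So there is a linear form on $\Gamma$ which is zero on $j(\mathcal CA_0)$ and equals $\tr\otimes\tau_1$ on $\mathcal MA_1$. It is invariant. It is a trace, because $\tr\otimes\tau_1$ vanishes on $[\mathcal CA_1,\mathcal MA_1]$. It extends $\tau$ along $A\subset\Gamma$.

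The map $HH_*(\Gamma_\Q)\to HH_*(X)$ is onto, since its composite with $U\to L(U)\to\Gamma$ is $-\phi_*$. If $x\in HH_*(A_\Q)$ maps to zero in $HH_*(X)$, then it dies in $U$. So $\eta x$ dies in $L(U)$, and Lemma \ref{cone} shows that $x$ dies in $\Gamma$.

Iterate the construction $A\subset A^+\subset\Gamma$ countably many times. The union is an $\Ha$-algebra with an invariant trace, and it is saturated as a pair. This is the first assertion. The second follows from Proposition \ref{main} and Lemma \ref{filt}, since $\Omega_k=0$.\ $\Box$

\begin{num}{Example (no action)}
Take $\Ha=k=\C$ and $r=0$. Then $\W^q_0$ is $\C$ for even $q$ and zero for odd $q$. By Theorem \ref{A}, the only stable classes of a trace $\tau$ are the multiples of its suspensions $S^j\tau$. Over $\C$ alone, Theorem \ref{B} gives an exact sequence
\[ 0\to\C\cdot S\tau\to\Char^2_0(\C)\to\mathrm{Der}_\Q(\C)\to0. \]
So compatibility with extension of scalars cannot be omitted from Theorem \ref{A}. The appearance of derivations should be compared with Getzler's Gauss--Manin connection \cite{GM}, which we have not used.
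\end{num}

\begin{num}{Example (Lie algebra and Gelfand--Fuchs classes)}
Let $k=\C$ and $S_\delta^2=Id$. The map $\cw_\tau$ commutes with $S$ \cite{Cr}. So for the trace of Theorem \ref{C}(i), with $r=0$, the map $HP^*_\delta(\Ha)\to HP^*(A)$ is injective.

For $\Ha=U(\mathfrak g)$ the source is the Lie algebra homology $H_*(\mathfrak g;\C_\delta)$, graded modulo $2$ \cite{CM,Cr}. Thus every Lie algebra acts by derivations on an algebra with a $\delta$-invariant trace in such a way that this homology embeds in periodic cyclic cohomology. For the transverse Hopf algebras of \cite{CM} the source is Gelfand--Fuchs cohomology. So no linear relation among Gelfand--Fuchs classes follows from the action and the invariance of the trace alone.
\end{num}

\end{document}
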